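\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qb}{\mathcal{Q}}

\begin{document}

\title[Unirationality of quadric bundles]{An elementary proof of the unirationality of general quadric bundles of positive volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Massarenti's theorem: over a number field, a general quadric bundle over $\PP^1$ is unirational if its anticanonical volume is positive and its discriminant has odd degree. One polynomial identity yields a rational multisection in all the non trivial cases. No unirationality theorem for surfaces is used, and the only arithmetic input is the Hasse--Minkowski theorem.
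\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A variety over a field $k$ is unirational when its function field embeds in a purely transcendental extension of $k$. Over a number field this property guarantees a dense set of rational points, but it is seldom easy to establish. For a quadric bundle $\Qb\rightarrow\PP^1$ a criterion of F. Enriques reduces the problem to finding one rational curve in $\Qb$ that is not contained in a fiber.

Write $n$ for the dimension of $\Qb$ and $\delta$ for the degree of its discriminant. J. Koll\'ar and M. Mella found such a curve on every smooth conic bundle surface with a point and $\delta\leq 7$ \cite[Corollary 8]{KM17}; for $\delta=8$ see \cite{CGM25}. In arbitrary dimension A. Massarenti proved the following \cite[Theorem 1.1]{Mas23}.

\begin{thm}\label{thA}
A general $n$-dimensional quadric bundle $\Qb\rightarrow\PP^1$ over a number field, with $(-K_{\Qb})^n>0$ and $\delta$ odd, is unirational.
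\end{thm}

The proof in \cite{Mas23}, which is the only one we know of, first finds in $\Qb$ either a conic bundle with $\delta\leq 7$ or a divisor of bidegree $(3,2)$ in $\PP^1\times\PP^4$. The conic bundles are handled by a case analysis and by \cite{KM17}. The divisor requires a small modification due to J. C. Ottem \cite{Ott15}, the unirationality of quartic del Pezzo surfaces with a point, and a Hasse principle for quadric fibrations \cite[Proposition 3.9]{CSS87}.

We keep Massarenti's first step, which is a count of degrees, and his idea of getting real points from odd degrees. All the geometry is replaced by one computation. Regard the equation of $\Qb$ as a quadratic form $q$ over $k[t]$. In Proposition \ref{key} we write down a vector $y$, depending rationally on a parameter, such that the cubic polynomial $q(y)$ has a fixed quadratic factor. The third root is then a rational function of the parameter, and the formula shows that it is not constant. This treats the conic bundle and the divisor together. Remark \ref{credit} explains how the computation derives from known constructions.

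Beyond standard facts, we quote only the splitting of vector bundles on $\PP^1$ and the Hasse--Minkowski theorem. Leaving out the latter, we recover also the companion statement \cite[Theorem 4.5 (i), (ii)]{Mas23}.

\begin{thm}\label{thB}
Let $\Qb\rightarrow\PP^1$ be an $n$-dimensional quadric bundle over an infinite field of characteristic not two, with $(-K_{\Qb})^n>0$ and $\delta$ odd. Then $\Qb$ is unirational in each of the following cases:
\begin{itemize}
\item[(i)] $\delta\leq 3n+1$ and $\Qb$ is general;
\item[(ii)] $n\leq 5$ and $\Qb$ has a rational point $z$ such that the pair $(\Qb,z)$ is general.
\end{itemize}
\end{thm}

\subsection*{Conventions on the base field and terminology}
The field $k$ is infinite and its characteristic is not two. Rationality and unirationality are understood over $k$. We denote by $P$ the four-dimensional space of polynomials in $t$ of degree at most three. Results of \cite{Mas23} are numbered as in the arXiv version.

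\section{Quadric bundles over the line and Enriques's criterion}
Here we fix the notation and prove two standard facts.

\begin{Definition}
Let $\mathcal{E}$ be a vector bundle of rank $n+1\geq 3$ on $\PP^1$. A quadric bundle is an integral divisor $\Qb\subset\PP(\mathcal{E})$ whose generic fiber over $\PP^1$ is a smooth quadric. As $\mathcal{E}$ is a sum of line bundles \cite{HM82}, in the corresponding fiber coordinates $\Qb$ has an equation
$$
\sum_{i,j=0}^n\sigma_{ij}\,y_iy_j=0,
$$
where $\sigma_{ij}=\sigma_{ji}$ is a binary form of degree $(d_i+d_j)/2$, for some integers $d_0\leq\dots\leq d_n$ of equal parity. We call $(d_0,\dots,d_n)$ the type of $\Qb$. The discriminant $\det(\sigma_{ij})$ has degree $\delta=d_0+\dots+d_n$.

As in \cite{Mas23}, a property holds for a general $\Qb$ if, for each type, it holds for all the $k$-points of a dense Zariski open subset of the space of matrices $(\sigma_{ij})$. For pairs $(\Qb,z)$ we use the universal family over this space in the same way.
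\end{Definition}

Choose an affine coordinate $t$ on $\PP^1$, so that $\sigma_{ij}\in k[t]$. On $k[t]^{n+1}$, with standard basis $e_0,\dots,e_n$, we set
$$
b(x,y)=\sum\sigma_{ij}\,x_iy_j,\qquad q(y)=b(y,y).
$$
We will use Enriques's criterion in the following form.

\begin{Lemma}\label{Enr}
Let $K=k(s)$. If for some $y\in K[t]^{n+1}$ the polynomial $q(y)\in K[t]$ has a simple root $\tau\in K\setminus k$, then $\Qb$ is unirational.
\end{Lemma}
\begin{proof}
We have $y(\tau)\neq 0$, for otherwise $(t-\tau)^2$ would divide $q(y)$. So, if we embed $k(t)$ in $K$ by $t\mapsto\tau$, the generic fiber of $\Qb$ acquires the $K$-point $y(\tau)$. A smooth quadric with a point is rational, hence $k(\Qb)$ embeds in $K(s_1,\dots,s_{n-1})$.
\end{proof}

\begin{Corollary}\label{easy}
If $d_0<0$ or $d_0=d_1=1$, then a general $\Qb$ is unirational.
\end{Corollary}
\begin{proof}
If $d_0<0$ then $\sigma_{00}=0$ and $e_0$ is a point of the generic fiber. If $d_0=d_1=1$ then $q(e_0+se_1)$ has degree one in $t$. Its root is not constant, since at $s=0,\infty$ it specializes to the roots of $\sigma_{00},\sigma_{11}$, which in general are distinct.
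\end{proof}

\begin{Lemma}\label{vol}
We have $(-K_{\Qb})^n=(n-1)^{n-1}(4n-\delta)$.
\end{Lemma}
\begin{proof}
On $\PP(\mathcal{E})$ let $F$ be the class of a fiber and $H=\frac12[\Qb]$. The divisor $\{y_i=0\}$ has class $D_i=H-\frac{d_i}{2}F$. From $F^2=0$, $H^nF=1$ and $D_0\cdots D_n=0$ we get $H^{n+1}=\frac{\delta}{2}$. Since $-K_{\PP(\mathcal{E})}=2F+\sum D_i$, adjunction gives
\[
(-K_{\Qb})^n=2H\cdot\bigl((n-1)H+(2-\tfrac{\delta}{2})F\bigr)^n=(n-1)^{n-1}(4n-\delta).\qedhere
\]
\end{proof}

\section{Quadratic forms with cubic values}
This section contains the main computation and its two applications.

\begin{Proposition}\label{key}
Let $V\subset k[t]^{n+1}$ be a $k$-subspace with $q(V)\subset P$. Let $a\in k$ and $p,u,v,w\in V$ satisfy
\begin{equation}\label{lin}
(t-a)\,b(p,u)=q(p),\qquad b(p,v)=q(u),\qquad b(p,w)=0.
\end{equation}
Set $g=b(p,u)$ and $h=q(u)$. Taking determinants in $P$, define a ternary quadratic form over $k$ by
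$$
\Delta(\xi_0,\xi_1,\xi_2)=\det\bigl(g,\ (t-a)g,\ h,\ q(\xi_0u+\xi_1v+\xi_2w)\bigr).
$$
If $\Delta$ is non degenerate, then $\Qb$ is unirational.
\end{Proposition}
\begin{proof}
Translating $t$ we may assume that $a=0$. The smooth conic $C=\{\Delta=0\}$ contains $o=[1:0:0]$, so $K=k(C)\cong k(s)$. Set $\xi_0=1$, regard $\xi_1,\xi_2$ as elements of $K$, and let $x=u+\xi_1v+\xi_2w$. The polynomials $g,tg,h$ are linearly independent because $\Delta\neq0$. Since $\Delta$ vanishes on $C$ we can write
$$
q(x)=\alpha g+\beta tg+\gamma h
$$
with $\alpha,\beta,\gamma\in K$ regular at $o$, and $\gamma(o)=1$ because $q(u)=h$. By (\ref{lin}) we have $q(p)=tg$ and $b(p,x)=g+\xi_1h$. Therefore the vector $y=\gamma p-2\xi_1x$ satisfies
\begin{equation}\label{identity}
\begin{aligned}
q(y)&=\gamma^2tg-4\gamma\xi_1(g+\xi_1h)+4\xi_1^2(\alpha g+\beta tg+\gamma h)\\
&=g\cdot\bigl((\gamma^2+4\beta\xi_1^2)\,t-4\xi_1(\gamma-\alpha\xi_1)\bigr).
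\end{aligned}
\end{equation}
The second factor has the root
$$
\tau=4\xi_1\cdot\frac{\gamma-\alpha\xi_1}{\gamma^2+4\beta\xi_1^2}\in K.
$$
The function $\xi_1$ vanishes at $o$ but not identically on $C$, and the fraction equals $1$ at $o$. Hence $\tau$ is not constant. In particular $g(\tau)\neq0$, so $\tau$ is a simple root of $q(y)$ and Lemma \ref{Enr} applies.
\end{proof}

\begin{Corollary}\label{133}
If $(d_0,d_1,d_2)=(1,3,3)$, then a general $\Qb$ is unirational.
\end{Corollary}
\begin{proof}
By generality $\sigma_{00}$ has degree one and does not divide $\det(\sigma_{ij})_{0\leq i,j\leq2}$. After an affine change of $t$ we have $\sigma_{00}=t$, and the matrix $(\sigma_{ij}(0))_{0\leq i,j\leq2}$ is invertible.

Take $V=\langle e_0,te_0,e_1,e_2\rangle$. For $i=1,2$ write $\sigma_{0i}=c_i+tm_i$ with $c_i\in k$ and $\deg m_i\leq1$. Then $e_i'=e_i-m_ie_0$ lies in $V$ and $b(e_0,e_i')=c_i$. As $(0,c_1,c_2)$ is a row of an invertible matrix, $\langle e_1',e_2'\rangle$ has a basis $v,w$ with $b(e_0,v)=1$ and $b(e_0,w)=0$.

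Now (\ref{lin}) holds for $a=0$, $p=te_0$, $u=e_0$, and $(g,tg,h)=(t^2,t^3,t)$. So $\pm\Delta$ is the value at $t=0$ of $q(\xi_0u+\xi_1v+\xi_2w)$. This form is non degenerate because $u(0),v(0),w(0)$ is a basis of $\langle e_0,e_1,e_2\rangle$.
\end{proof}

When $d_0=\dots=d_4=3$ we take $V=\langle e_0,\dots,e_4\rangle$. The block $\sigma=(\sigma_{ij})_{0\leq i,j\leq4}$ ranges over the affine space $M$ of symmetric $5\times5$ matrices with entries in $P$. Consider
$$
I=\{(\sigma,a,p)\in M\times\Aff^1\times(\Aff^5\setminus\{0\})\ |\ q(p)\text{ vanishes at }t=a\}.
$$
This is a vector bundle over $\Aff^1\times(\Aff^5\setminus\{0\})$, so it is irreducible, and it surjects onto $M$.

\begin{Corollary}\label{33333}
There is a dense open subset $I^\circ\subset I$ with the following property: if $d_0=\dots=d_4=3$ and $I^\circ$ has a $k$-point over the block $\sigma$ of $\Qb$, then $\Qb$ is unirational.
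\end{Corollary}
\begin{proof}
Consider the open subset of $I$ where $b(p,e_0),\dots,b(p,e_3)$ form a basis of $P$. There the equations (\ref{lin}) determine, one after the other, unique vectors $u,v\in\langle e_0,\dots,e_3\rangle$ and $w\in e_4+\langle e_0,\dots,e_3\rangle$. By Cramer's rule these are regular functions of $(\sigma,a,p)$. So the non degeneracy of $\Delta$ defines an open subset $I^\circ$, and Proposition \ref{key} applies at its $k$-points. To see that $I^\circ$ is not empty take $a=0$, $p=e_0$ and
$$
\sigma=\begin{pmatrix}
t&1&t^2&t^3&0\\
1&t^2&t^3&0&0\\
t^2&t^3&0&0&0\\
t^3&0&0&0&0\\
0&0&0&0&t^3
\end{pmatrix}.
$$
Then $(u,v,w)=(e_1,e_2,e_4)$, $(g,tg,h)=(1,t,t^2)$ and $\Delta=2\xi_0\xi_1+\xi_2^2$.
\end{proof}

\begin{Remark}\label{credit}
The identity (\ref{identity}) is a common form of two known constructions, neither of which is needed in the proofs. In Corollary \ref{133} it performs the tangent process on the anticanonical curves of a conic bundle of degree one. The result is the image of a fiber under the Bertini involution, that is, the multisection of \cite[Section 4]{KM17}. In Corollary \ref{33333} the condition that $g$ divides $q(y)$ defines in $\PP(V)$ the quartic del Pezzo surface that \cite[Section 3]{Mas23} reaches through Ottem's modification. Our $y$ runs over a hyperplane section of this surface tangent at $p$. Tangent sections are the classical source of rational curves in the work of B. Segre and Yu. I. Manin, see \cite{Man86}.
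\end{Remark}

\section{Quadric bundles of positive volume}
It remains to check that the cases treated so far are exhaustive, and to find a point of $I^\circ$ over a number field.

\begin{Lemma}\label{types}
If $\delta$ is odd and $(-K_{\Qb})^n>0$, then either $d_0<0$ or the type of $\Qb$ begins with $(1,1)$, $(1,3,3)$ or $(3,3,3,3,3)$.
\end{Lemma}
\begin{proof}
All the $d_i$ are odd, since they have the same parity and odd sum. If the conclusion fails, the type is bounded below, term by term, by an initial segment of $(1,3,5,5,\dots)$ or of $(3,3,3,3,5,5,\dots)$. In both cases $\sum(d_i-4)\geq-4$, that is $\delta\geq4n$. This contradicts Lemma \ref{vol}.
\end{proof}

We use the Hasse--Minkowski theorem in this form: a non degenerate quadratic form in five variables over a number field has a non trivial zero if it is indefinite at every real place \cite[63:19 and 66:1]{OM63}.

\begin{Lemma}\label{dense}
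Let $k$ be a number field and $\sigma\in M(k)$. If $\det\sigma\neq0$ and $\sigma_{00}\sigma_{11}$ has six distinct roots in $\overline{k}$, then the $k$-points are Zariski dense in the fiber $I_\sigma$ of $I$ over $\sigma$.
\end{Lemma}
\begin{proof}
At each real place the cubic $\sigma_{00}$ has a real root, where $\sigma_{00}\sigma_{11}$ changes sign. So there is an open interval on which $\sigma_{00}\sigma_{11}<0$, and on it $\sigma$ is indefinite. As $k$ is dense in the product of its real completions, there are infinitely many $a\in k$ for which $\sigma(a)$ is non degenerate and indefinite at every real place. For each of them the quadric defined by $\sigma(a)$ has a point, hence is rational.

Thus the closure of $I_\sigma(k)$ contains infinitely many fibers of $I_\sigma\rightarrow\Aff^1$, and these are divisors. The hypersurface $I_\sigma$ is irreducible, because $\sigma$ has rank five over $k(t)$ and its entries have no common factor. The claim follows.
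\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{types} and Corollaries \ref{easy} and \ref{133} we may assume that $d_0=\dots=d_4=3$. The block $\sigma$ of a general $\Qb$ is a general point of $M$. So it satisfies the hypotheses of Lemma \ref{dense} and, since $I^\circ$ dominates $M$, the open subset $I^\circ\cap I_\sigma$ of $I_\sigma$ is not empty. This subset therefore has a $k$-point, and we conclude by Corollary \ref{33333}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Again only the case $d_0=\dots=d_4=3$ is left. Then $\delta\geq3n+3$, which excludes (i). In (ii) we must have $n=4$, since a sum of six odd numbers is even. So $I$ is the cone over the part of the universal family lying above $\Aff^1$. A general pair $(\Qb,z)$ thus lifts to a $k$-point of $I^\circ$, and Corollary \ref{33333} applies.
\end{proof}

\begin{Remark}
The volume enters only through Lemma \ref{types}. The two sequences in its proof also give $\sum(d_i-5)\geq-8$, that is $\delta\geq5n-3$. Hence Theorem \ref{thA} holds for all odd $\delta<\max\{4n,5n-3\}$. For even $n\geq6$ this range includes bundles of negative volume.
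\end{Remark}

\end{document}
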